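\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathabx}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{convention}{Convention}

\DeclareMathOperator{\B}{Big}
\DeclareMathOperator{\supp}{supp}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\frS}{\mathfrak{S}}
\newcommand{\EO}{\widehat{\mathcal{G}}}

\makeatletter
\newcommand{\introsubsection}{%
  \@startsection{subsection}{\@M}%
  \z@{.5\linespacing\@plus.7\linespacing}{-.5em}%
  {\normalfont\bfseries}}
\makeatother

\begin{document}
\title[A direct proof of the RAAG obstruction in HHGs]{A direct proof of the RAAG embedding obstruction in hierarchically hyperbolic groups}
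\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oh and Park proved that if a right-angled Artin group (RAAG) embeds into a hierarchically hyperbolic group of their class \(\Omega\), then its defining graph is an induced subgraph of the clique graph of the expanded core graph. We give a short proof that reads the cliques directly from the axes of the images of the generators. It needs no intermediate RAAG, no ping-pong argument, and no extension graph. Adding one ping-pong argument, we also recover their rank-two criterion and their factorization theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a finite graph \(\Lambda\), the \emph{right-angled Artin group} (RAAG) \(\bbA(\Lambda)\) is generated by the vertices of \(\Lambda\), subject to the relations that adjacent vertices commute. Kim and Koberda showed that if \(\bbA(\Lambda)\) embeds into another RAAG, then \(\Lambda\) is an induced subgraph of the clique graph of the extension graph \cite{KK13}. They proved the same for mapping class groups, with the curve graph in place of the extension graph \cite{KK14}.

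Oh and Park \cite{OP26} unified these results using hierarchically hyperbolic groups (HHGs). They work with a class \(\Omega\) of HHG structures \((G,\frS)\), which contains the usual structures on mapping class groups and compact special groups, and they attach to each structure its \emph{expanded core graph} \(\EO\). The definitions are in Section~\ref{Subsec:Omega}.

\introsubsection{The obstruction theorem}

Our purpose is to give a simpler proof of their main result \cite[Theorems~1.3 and~6.1]{OP26}. We write \(\Lambda\le\Gamma\) when \(\Lambda\) is isomorphic to an induced subgraph of \(\Gamma\), and \(\Gamma_k\) for the clique graph of \(\Gamma\).

\begin{theorem}[RAAG obstruction]\label{Thm:Obstruction}
Let \((G,\frS)\in\Omega\) and let \(\Lambda\) be a finite graph. If \(\bbA(\Lambda)\) embeds into \(G\), then \(\Lambda\le\EO_k\).
\end{theorem}

The proof in \cite{OP26} has three stages. The embedding theorem of \cite{OP25} first produces an intermediate RAAG \(\bbA(\Gamma)\le G\) containing a copy of \(\bbA(\Lambda)\). The whole extension graph of \(\Gamma\) is then embedded into \(\EO\), by a case analysis and a second use of that theorem. Finally, the obstruction of \cite{KK13} is applied to \(\bbA(\Lambda)\le\bbA(\Gamma)\).

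We use neither of these two theorems, and we never need to know which group is generated by non-commuting elements. An element of infinite order has a canonical \emph{support}: the finite set of its axes in the hyperbolic spaces of the structure. A loxodromic isometry preserves no nonempty bounded set, and it follows at once that the supports of commuting elements lie in a common clique. This observation replaces the intermediate RAAG. Beyond the HHG axioms, the proof uses only two standard facts from \cite{DHS17,DHS20} and the normal form in a RAAG. It also dispenses with the existence axiom \ref{O:exist} in the definition of \(\Omega\).

\introsubsection{Rank two and intermediate RAAGs}

The other two theorems in the introduction of \cite{OP26}, Theorems~1.4 and~1.1 there, assert that certain RAAG subgroups exist. They play no part in our proof of Theorem~\ref{Thm:Obstruction}. We prove them afterwards, again without appeal to \cite{KK13} or \cite{OP25}.

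\begin{theorem}[Rank-two criterion]\label{Thm:RankTwo}
Suppose that \((G,\frS)\in\Omega\) has no three pairwise orthogonal unbounded domains, and let \(\Lambda\) be a finite graph. Then \(\bbA(\Lambda)\) embeds into \(G\) if and only if \(\Lambda\le\EO\).
\end{theorem}

\begin{theorem}[Intermediate RAAG]\label{Thm:Intermediate}
Let \((G,\frS)\in\Omega\) and let \(\phi\colon\bbA(\Lambda)\to G\) be injective. For some \(N>0\), the map \(v\mapsto\phi(v)^N\) embeds \(\bbA(\Lambda)\) into a RAAG \(M\le G\) whose standard generators are fully supported, and are adjacent exactly when their domains are orthogonal. If \((G,\frS)\) lies in the subclass \(\Xi\), one can take these generators rigidly fully supported and \(M\) undistorted.
\end{theorem}

\begin{convention}
As in \cite{OP26}, all three theorems hold when only a finite-index subgroup of \(G\) carries the structure. Indeed, by Lemma~\ref{Lem:RAAG}\eqref{R:power}, raising the images of the generators to a common power moves any embedding of \(\bbA(\Lambda)\) into that subgroup. We therefore treat only the case where \(G\) itself carries the structure.
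\end{convention}

\introsubsection{Earlier work}

The closest model is Kim and Koberda's proof of \cite[Lemma~3.3]{KK14}, from which we take two ideas. One is to minimize the total size of the supports and apply a transvection (Proposition~\ref{Prop:Minimal}; see also \cite{KK16}). The other is to replace subsurfaces by curves one at a time (Lemma~\ref{Lem:Descent}). Their proof, too, passes through an intermediate RAAG, supplied by \cite{Kob12}. From \cite{OP26} we take the bookkeeping of powers in Lemma~\ref{Lem:Factors} and the use of relative projections to separate domains. Lemma~\ref{Lem:Commuting} is an elementary fact of a kind familiar from the study of abelian subgroups of HHGs; compare \cite[Proposition~2.17]{HRSS}. Our contribution is to show that it makes the intermediate RAAG unnecessary. The sources of the ping-pong argument are given in Section~\ref{Sec:Complements}.

\introsubsection{Outline of the paper}

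Section~\ref{Sec:Prelim} fixes definitions. Section~\ref{Sec:Supports} proves four short lemmas about axes, and Section~\ref{Sec:Obstruction} deduces Theorem~\ref{Thm:Obstruction}. Theorems~\ref{Thm:RankTwo} and~\ref{Thm:Intermediate} are proved in Section~\ref{Sec:Complements}.

\section{Preliminaries}\label{Sec:Prelim}

Graphs are simplicial. A \emph{clique} is a nonempty finite set of pairwise adjacent vertices. The vertices of the \emph{clique graph} \(\Gamma_k\) are the cliques of \(\Gamma\), and two distinct cliques are adjacent when their union is a clique.

\subsection{Hierarchical hyperbolicity}

An HHG \((G,\frS)\) has a set \(\frS\) of \emph{domains} and a hyperbolic space \(\calC U\) for each \(U\in\frS\). We call \(U\) \emph{unbounded} if \(\calC U\) is. The full definition is in \cite{BHS19}, and we use the equivariant formulation of \cite[Definition~2.2]{OP26}. We need the following properties, in which \(E\) is a constant.

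\begin{enumerate}[label=(H\arabic*)]
\item\label{H:relations} The set \(\frS\) has a partial order \(\sqsubseteq\), whose chains have bounded length, and a symmetric relation \(\bot\), called orthogonality. Comparable domains are never orthogonal. If \(V\sqsubseteq U\) and \(U\bot W\), then \(V\bot W\). Domains that are neither comparable nor orthogonal are \emph{transverse}.
\end{enumerate}
We say that \(U\) \emph{sees} \(V\) if \(V\sqsubsetneq U\) or \(V\) is transverse to \(U\). Of two distinct non-orthogonal domains, at least one sees the other.
\begin{enumerate}[label=(H\arabic*),resume]
\item\label{H:rho} There are coarsely Lipschitz projections \(\pi_U\colon G\to2^{\calC U}\) and, whenever \(U\) sees \(V\), a set \(\rho^V_U\subseteq\calC U\). The sets \(\pi_U(x)\) and \(\rho^V_U\) are nonempty and have diameter at most \(E\). If \(U\) sees two orthogonal domains \(V\) and \(W\), then \(\dist(\rho^V_U,\rho^W_U)\le2E\) \cite[Lemma~1.5]{DHS17}.
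\item\label{H:action} The group \(G\) acts on \(\frS\), preserving \(\sqsubseteq\) and \(\bot\), and acts compatibly by isometries \(g\colon\calC U\to\calC(gU)\). Moreover, \(g\pi_U(x)=\pi_{gU}(gx)\) and \(g\rho^V_U=\rho^{gV}_{gU}\).
\end{enumerate}

We say that \(g\) is \emph{loxodromic on \(U\)} if \(gU=U\) and \(g\) acts loxodromically on \(\calC U\). Its limit set \(L_U(g)\subseteq\partial\calC U\) then has two points, and these are the only boundary points fixed by \(g^2\). Hence \(L_U(g)\) is the only two-point subset of \(\partial\calC U\) that \(g\) preserves.

The \emph{bigset} \(\B(g)\) is the set of domains \(U\) for which \(\pi_U(\langle g\rangle)\) is unbounded. It is empty if \(g\) has finite order.

\begin{proposition}[{\cite[Proposition~6.4 and Lemma~6.7]{DHS17}, \cite[Theorem~3.1]{DHS20}}]\label{Prop:Big}
If \(g\) has infinite order, then \(\B(g)\) is a nonempty finite set of pairwise orthogonal domains, and some positive power of \(g\) is loxodromic on each of them.
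\end{proposition}

Thus \(\B(g)\) is exactly the set of domains on which some power of \(g\) is loxodromic. In particular, \(\B(g^n)=\B(g)\) for \(n\ne0\), and \(\B(hgh^{-1})=h\B(g)\). If \(g\) fixes a domain \(U\notin\B(g)\), then its orbits in \(\calC U\) are bounded, by \ref{H:action}.

\subsection{The class \texorpdfstring{\(\Omega\)}{Omega} and the expanded core graph}\label{Subsec:Omega}

An element \(g\) is \emph{fully supported on \(U\)} if \(\B(g)=\{U\}\) and, for each unbounded \(V\bot U\), it fixes \(V\) and its orbits in \(\calC V\) have uniformly bounded diameter. It is \emph{rigidly} fully supported if it acts trivially on each of these spaces \(\calC V\). Both properties pass to nonzero powers.

\begin{definition}[{\cite[Definition~3.12]{OP26}}]
The HHG \((G,\frS)\) belongs to \(\Omega\) if the following hold.
\begin{enumerate}[label=(\(\Omega\)\arabic*)]
\item\label{O:exist} Each unbounded domain \(U\) has an element fully supported on it. If \(\calC U\) is not a quasi-line, it has infinitely many, with pairwise disjoint limit sets.
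\item\label{O:decomp} Each \(g\) of infinite order has a positive power of the form \(\prod_{U\in\B(g)}h_U\), where the \(h_U\) commute and \(h_U\) is fully supported on \(U\).
\item\label{O:same} Two elements fully supported on the same domain have either disjoint limit sets or a nonzero power in common.
\item\label{O:orth} Two elements fully supported on orthogonal domains have commuting positive powers.
\end{enumerate}
\end{definition}

The definition in \cite{OP26} lists one further condition, which we never use. About the subclass \(\Xi\) we need only that, by definition, the factors in \ref{O:decomp} can be chosen rigidly fully supported.

\begin{definition}[{\cite[Definition~5.1]{OP26}}]
A \emph{minimal unbounded domain} is a \(\sqsubseteq\)-minimal element of the set of unbounded domains. The \emph{expanded core graph} \(\EO\) has one vertex over such a domain \(U\) if \(\calC U\) is a quasi-line, and countably infinitely many otherwise. Two vertices are adjacent when they lie over orthogonal domains.
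\end{definition}

\subsection{RAAGs}

\begin{lemma}\label{Lem:RAAG}
Let \(\Lambda\) be a finite graph.
\begin{enumerate}
\item\label{R:free} Two distinct non-adjacent vertices generate a free subgroup of rank two in \(\bbA(\Lambda)\).
\item\label{R:power} For any nonzero integers \(n_v\), the endomorphism \(v\mapsto v^{n_v}\) is injective.
\item\label{R:transv} Suppose that \(v\) is adjacent to \(w\) and to every other neighbour of \(w\). For \(p\ne0\) and any \(q\), there is an injective endomorphism that sends \(w\) to \(w^pv^q\) and fixes the other vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two items follow from the normal form theorem \cite{Gre90}. The map in the third is the automorphism \(w\mapsto wv^q\) followed by the map \(w\mapsto w^p\).
\end{proof}

\section{Axes and supports}\label{Sec:Supports}

Fix an HHG \((G,\frS)\). In this section, only Lemma~\ref{Lem:Factors} assumes that it belongs to \(\Omega\).

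\begin{definition}
An \emph{axis} is a pair \(a=(U_a,L_a)\), where \(U_a\) is a domain and \(L_a\) is the limit set of some element loxodromic on \(U_a\). The \emph{axis graph} \(\calA\) has the axes as vertices, with \(a\) adjacent to \(b\) when \(U_a\bot U_b\). The \emph{support} of an element \(g\) of infinite order is
\[\supp g=\{(U,L_U(g^n))\mid U\in\B(g)\},\]
where \(g^n\) is any power that is loxodromic on every domain in \(\B(g)\).
\end{definition}

By Proposition~\ref{Prop:Big}, \(\supp g\) is a clique of \(\calA\) with \(|\B(g)|\) vertices. It does not change when \(g\) is replaced by a nonzero power. We identify a set of axes with the subgraph of \(\calA\) that it induces.

\begin{lemma}\label{Lem:Escape}
Suppose that \(g\) is loxodromic on \(U\), and that \(U\) sees \(V\) and \(W\). If \(|n|\) is large, then \(g^nV\) is neither equal nor orthogonal to \(W\).
\end{lemma}
\begin{proof}
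The domain \(U=g^nU\) sees \(g^nV\), and the distance from \(\rho^{g^nV}_U=g^n\rho^V_U\) to \(\rho^W_U\) tends to infinity with \(|n|\). Now apply \ref{H:rho}.
\end{proof}

\begin{lemma}[Commuting elements]\label{Lem:Commuting}
Let \(g,h\in G\) commute.
\begin{enumerate}
\item\label{C:clique} If both have infinite order, then \(\supp g\cup\supp h\) is a clique.
\item\label{C:product} \(\B(gh)\subseteq\B(g)\cup\B(h)\).
\end{enumerate}
\end{lemma}
\begin{proof}
An element commuting with \(f\) permutes the finite set \(\B(f)\), so one of its positive powers fixes every domain in \(\B(f)\).

\eqref{C:clique} Let \(a\in\supp g\) and \(b\in\supp h\). After passing to powers, both elements fix both \(U_a\) and \(U_b\), with \(g\) loxodromic on \(U_a\) and \(h\) loxodromic on \(U_b\). By Lemma~\ref{Lem:Escape} with \(V=W\), neither domain sees the other. So they are orthogonal or equal. If they are equal, then \(h\) preserves \(L_a\), because it commutes with \(g\). Hence \(L_a=L_b\) and \(a=b\).

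\eqref{C:product} Let \(U\in\B(gh)\). After passing to a common power, \(g\) and \(h\) fix \(U\) and \(gh\) is loxodromic on \(U\). For \(p\in\calC U\), the sum \(\dist(p,g^np)+\dist(p,h^np)\) is at least \(\dist(p,(gh)^np)\), and so is unbounded. Hence \(U\in\B(g)\cup\B(h)\).
\end{proof}

\begin{lemma}[Common factors]\label{Lem:Factors}
Suppose that \((G,\frS)\in\Omega\). Let \(F\) be a finite set of elements of infinite order, and put \(X=\bigcup_{g\in F}\supp g\). There are fully supported elements \(t_a\) with \(\supp t_a=\{a\}\), for \(a\in X\), and an integer \(N>0\), such that \(t_a\) and \(t_b\) commute whenever \(a\) and \(b\) are adjacent, and
\[g^N=\prod_{a\in\supp g}t_a^{\,n(g,a)}\qquad\text{for all }g\in F,\]
with nonzero integers \(n(g,a)\).
\end{lemma}
\begin{proof}
Decompose a power of each \(g\in F\) by \ref{O:decomp}. The factor \(h_U\) commutes with that power, so by Lemma~\ref{Lem:Commuting}\eqref{C:clique} its unique axis is the axis of \(g\) in \(U\). For each \(a\in X\), let \(t_a\) be one of the factors with axis \(a\). By \ref{O:orth}, we may replace the \(t_a\) by powers so that adjacent ones commute. By \ref{O:same}, every factor with axis \(a\) has a nonzero power in \(\langle t_a\rangle\). Since the factors in each decomposition commute, any sufficiently divisible \(N\) works.
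\end{proof}

\begin{lemma}[Passing to minimal domains]\label{Lem:Descent}
Every finite set \(X\) of axes satisfies \(X\le\EO\).
\end{lemma}
\begin{proof}
We find minimal unbounded domains \(T_a\), for \(a\in X\), such that for \(a\ne b\)
\begin{equation}\label{Eq:Descent}
T_a\bot T_b\iff U_a\bot U_b,\qquad\qquad T_a=T_b\implies T_a=U_a=U_b.
\end{equation}
Begin with \(T_a=U_a\), so that \eqref{Eq:Descent} holds, and replace the non-minimal domains one at a time. Suppose that \(T_a=U_a=U\) is not minimal. Choose a minimal unbounded domain \(T\sqsubsetneq U\) and an element \(g\) loxodromic on \(U\). Each \(g^nT\) is again a minimal unbounded domain with \(g^nT\sqsubsetneq U\). For any domain \(W\) and all large \(n\),
\[g^nT\ne W\qquad\text{and}\qquad g^nT\bot W\iff U\bot W.\]
This follows from \ref{H:relations} if \(U\bot W\) or \(U\sqsubseteq W\). Otherwise \(U\) sees \(W\), and it follows from Lemma~\ref{Lem:Escape}. Apply this to the finitely many domains \(W=T_b\) with \(b\ne a\). For large \(n\), replacing \(T_a\) by \(g^nT\) preserves \eqref{Eq:Descent}.

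If at the end \(T_a=T_b\) with \(a\ne b\), then \(L_a\) and \(L_b\) are different two-point subsets of \(\partial\calC T_a\). So \(\calC T_a\) is not a quasi-line, and \(\EO\) has infinitely many vertices over \(T_a\). We can therefore send the axes \(a\in X\) to distinct vertices over the domains \(T_a\). By \eqref{Eq:Descent}, this is an induced embedding.
\end{proof}

\section{The RAAG embedding obstruction}\label{Sec:Obstruction}

Let \((G,\frS)\in\Omega\), and suppose that \(\bbA(\Lambda)\) embeds into \(G\). Call an embedding \(\phi\) \emph{minimal} if \(\sum_{v\in\calV(\Lambda)}|\B(\phi(v))|\) is as small as possible.

\begin{proposition}\label{Prop:Minimal}
Let \(\phi\colon\bbA(\Lambda)\to G\) be a minimal embedding, and put \(K_v=\supp\phi(v)\). For distinct vertices \(v\) and \(w\):
\begin{enumerate}
\item\label{M:adjacent} \(v\) and \(w\) are adjacent if and only if \(K_v\cup K_w\) is a clique;
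\item\label{M:antichain} \(K_v\not\subseteq K_w\).
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Lemma~\ref{Lem:Factors} to the elements \(\phi(v)\), which have infinite order.

\eqref{M:adjacent} If \(v\) and \(w\) are adjacent, use Lemma~\ref{Lem:Commuting}\eqref{C:clique}. Conversely, if \(K_v\cup K_w\) is a clique, then \(\phi(v)^N\) and \(\phi(w)^N\) are products of pairwise commuting elements \(t_a\). So \(v^N\) and \(w^N\) commute, and \(v\) is adjacent to \(w\) by Lemma~\ref{Lem:RAAG}\eqref{R:free}.

\eqref{M:antichain} Suppose that \(K_v\subseteq K_w\). By \eqref{M:adjacent}, \(v\) is adjacent to \(w\) and to every other neighbour of \(w\). Choose \(a\in K_v\), and put \(p=n(\phi(v),a)\) and \(q=n(\phi(w),a)\). Lemma~\ref{Lem:RAAG}\eqref{R:transv} gives an injective endomorphism \(\theta\) that sends \(w\) to \(w^{Np}v^{-Nq}\) and fixes the other vertices. The element
\[\phi\theta(w)=\bigl(\phi(w)^N\bigr)^p\bigl(\phi(v)^N\bigr)^{-q}\]
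is a product of powers of the commuting elements \(t_b\), \(b\in K_w\), and the exponent of \(t_a\) is \(qp-pq=0\). By Lemma~\ref{Lem:Commuting}\eqref{C:product}, its bigset has fewer than \(|K_w|\) elements. The embedding \(\phi\theta\) thus contradicts the minimality of \(\phi\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Obstruction}]
Take a minimal embedding and put \(X=\bigcup_vK_v\). By Proposition~\ref{Prop:Minimal}, the map \(v\mapsto K_v\) is an induced embedding of \(\Lambda\) into \(X_k\). By Lemma~\ref{Lem:Descent} we have \(X\le\EO\), and hence \(\Lambda\le X_k\le\EO_k\).
\end{proof}

\section{Intermediate RAAGs and the rank-two criterion}\label{Sec:Complements}

Throughout this section, \((G,\frS)\in\Omega\). We need two more standard properties of HHGs, consistency and bounded geodesic image; see \cite[Definition~1.1]{BHS19} and, for this form of the second, \cite{Sis19}.
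\begin{enumerate}[label=(H\arabic*),start=4]
\item\label{H:consistency} If \(U\) and \(V\) are transverse and \(x\in G\), then \(\dist(\pi_U(x),\rho^V_U)\le E\) or \(\dist(\pi_V(x),\rho^U_V)\le E\).
\item\label{H:bgi} If \(V\sqsubsetneq U\) and a geodesic from \(\pi_U(x)\) to \(\pi_U(y)\) avoids the \(E\)-neighbourhood of \(\rho^V_U\), then \(\dist(\pi_V(x),\pi_V(y))\le E\).
\end{enumerate}

\subsection{Ping-pong}

The next statement is a special case of \cite[Theorem~3.9]{OP25}. The ping-pong sets, defined by projection to quasi-axes, follow \cite{Run21,OP25}. The decomposition into blocks is the Cartier--Foata normal form \cite{CF69}, a version of which is used for ping-pong in \cite{Kob12,Run21}. For undistortion we count separating regions, as one counts hyperplanes in a cube complex, instead of using the distance formula.

\begin{proposition}\label{Prop:PingPong}
Let \(X\) be a finite set of axes. For \(a\in X\), let \(t_a\) be fully supported with \(\supp t_a=\{a\}\), and suppose that \(t_a\) and \(t_b\) commute whenever \(a\) and \(b\) are adjacent. For all large \(m\), the homomorphism \(\psi\colon\bbA(X)\to G\) given by \(a\mapsto t_a^m\) is injective. If the \(t_a\) are rigidly fully supported, it is a quasi-isometric embedding.
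\end{proposition}
\begin{proof}
\emph{Step 1: the ping-pong sets.} For \(x\in G\), let \(\eta_a(x)\) be the least integer \(n\) that minimizes \(\dist(t_a^n\pi_{U_a}(1),\pi_{U_a}(x))\). Then \(\eta_a(t_ax)=\eta_a(x)+1\). Since \(\eta_a\) records nearest-point projection to a quasi-geodesic in a hyperbolic space, it is a coarsely Lipschitz function of \(\pi_{U_a}(x)\). For the same reason, if \(\eta_a(x_i)\) tends to \(+\infty\) or to \(-\infty\), then \(\pi_{U_a}(x_i)\) converges to a point of \(L_a\).

By the Lipschitz property and full support, there is a constant \(D>0\) with
\[|\eta_a(x)-\eta_a(y)|\le D\]
whenever \(x\) and \(y\) are adjacent in a fixed Cayley graph of \(G\), or \(y\in\langle t_b\rangle x\) for a neighbour \(b\) of \(a\).

Put \(P_a=\{x\in G:|\eta_a(x)|\ge R\}\). We claim that, for large \(R\), no \(P_a\) contains \(1\), and \(P_a\cap P_b=\varnothing\) whenever \(a\) and \(b\) are distinct and non-adjacent. If the second assertion failed, there would be a sequence \(x_i\) whose projections to \(\calC U_a\) and \(\calC U_b\) converge to points of \(L_a\) and \(L_b\). If \(U_a=U_b\), then \ref{O:same} gives \(a=b\). If the domains are transverse, this contradicts \ref{H:consistency}. In the remaining case, say \(U_b\sqsubsetneq U_a\), the geodesics from \(\pi_{U_a}(x_i)\) to \(\pi_{U_a}(x_j)\) avoid any given bounded set once \(i\) and \(j\) are large. Then \(\pi_{U_b}(x_i)\) is bounded by \ref{H:bgi}, which is again a contradiction.

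Fix such an \(R\) and any \(m>2R+|X|D\). Let \(\bbA(X)\) act on \(G\) by left multiplication through \(\psi\).

\smallskip
\emph{Step 2: injectivity.} A \emph{block} is a product \(c=\prod_{a\in K}a^{n_a}\), where \(K\) is a clique or empty and the \(n_a\) are nonzero. If \(a\in K\) and \(x\notin P_a\), then \(|\eta_a(cx)|\ge m-R-|X|D\), so \(cx\in P_a\).

Write a nontrivial \(z\in\bbA(X)\) as a product \(c_1\cdots c_r\) of blocks on sets \(K_i\), with \(K_r\ne\varnothing\) and with least \emph{weight} \(\sum_ii|K_i|\). No vertex of \(K_{i+1}\) is equal or adjacent to every vertex of \(K_i\), since moving its power into \(c_i\) would lower the weight. Working backwards from any \(a_r\in K_r\), we can therefore choose \(a_i\in K_i\) so that consecutive choices are distinct and non-adjacent. Applying the blocks from right to left gives
\begin{equation}\label{Eq:PingPong}
z(G\setminus P_{a_r})\subseteq P_{a_1}.
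\end{equation}
In particular, \(\psi(z)\in P_{a_1}\), so \(\psi(z)\ne1\).

\smallskip
\emph{Step 3: undistortion.} Suppose that the \(t_a\) are rigidly fully supported. Fix \(a\in X\). The subgroup \(Z\) generated by the neighbours of \(a\) preserves \(\eta_a\). We first show that, for \(z\in\bbA(X\setminus\{a\})\),
\begin{equation}\label{Eq:Avoid}
\psi(z)\notin P_a,\qquad\text{and}\qquad zP_a\cap P_a=\varnothing\ \text{ unless }z\in Z.
\end{equation}
This is clear if \(z\in Z\). Otherwise, we use blocks not involving \(a\). For the first assertion, replace \(z\) by an element of least weight in \(Zz\). Then \(K_1\) contains no neighbour of \(a\), so \(P_{a_1}\) is disjoint from \(P_a\), and \eqref{Eq:PingPong} applies. For the second, take an element of least weight in \(ZzZ\). Then both \(P_{a_1}\) and \(P_{a_r}\) are disjoint from \(P_a\), and \eqref{Eq:PingPong} applies again.

Now write a shortest word for \(w\in\bbA(X)\) as \(z_0a^{\varepsilon_1}z_1\cdots a^{\varepsilon_\ell}z_\ell\), where \(\ell\ge1\), \(\varepsilon_i=\pm1\), and no \(z_i\) involves \(a\). Let \(g_i\) be the prefix preceding the letter \(a^{\varepsilon_i}\), and put \(f_i(x)=\varepsilon_i\eta_a(g_i^{-1}x)\). Then \(f_1(1)<R\) and \(f_\ell(\psi(w))>m-R\), by \eqref{Eq:Avoid}. Moreover,
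\begin{equation}\label{Eq:Nested}
f_{i+1}(x)\ge R\implies f_i(x)>m-R.
\end{equation}
Indeed, for \(y=g_{i+1}^{-1}x\) we have \(y\in P_a\) and \(f_i(x)=m+\varepsilon_i\eta_a(z_iy)\). If \(z_i\notin Z\), then \(|\eta_a(z_iy)|<R\) by \eqref{Eq:Avoid}. If \(z_i\in Z\), then \(\varepsilon_i=\varepsilon_{i+1}\) because the word is shortest, and so \(f_i(x)\ge m+R\).

By \eqref{Eq:Nested}, the \(\ell\) sets \(\{R\le f_i\le m-R\}\) are pairwise disjoint, and \(f_i(1)<R\) and \(f_i(\psi(w))>m-R\) for every \(i\). Each \(f_i\) changes by at most \(D<m-2R\) along an edge, so every edge path from \(1\) to \(\psi(w)\) meets all these sets. Hence \(|\psi(w)|\ge\ell\). Choosing \(a\) to be the most frequent generator in the word gives \(|\psi(w)|\ge|w|/|X|\).
\end{proof}

\subsection{Proofs of the two theorems}

\begin{proof}[Proof of Theorem~\ref{Thm:Intermediate}]
Apply Lemma~\ref{Lem:Factors} to the elements \(\phi(v)\), and then Proposition~\ref{Prop:PingPong} to the resulting elements \(t_a\). The RAAG \(M=\langle t_a^m\mid a\in X\rangle\) contains every \(\phi(v)^{Nm}\), and \(v\mapsto\phi(v)^{Nm}\) is injective by Lemma~\ref{Lem:RAAG}\eqref{R:power}. For a structure in \(\Xi\), choose the factors in Lemma~\ref{Lem:Factors} rigidly fully supported. The \(t_a\) are powers of these factors, so \(M\) is undistorted.
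\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:RankTwo}]
Suppose that \(\Lambda\le\EO\). By \ref{O:exist}, we can assign to each vertex of \(\Lambda\) an element fully supported on its domain, in such a way that their axes are distinct. These axes induce a copy of \(\Lambda\) in \(\calA\). Pass to powers using \ref{O:orth} and apply Proposition~\ref{Prop:PingPong}. This embeds \(\bbA(\Lambda)\) into \(G\).

Conversely, take a minimal embedding \(\phi\), with cliques \(K_v\) as in Proposition~\ref{Prop:Minimal}. By Lemma~\ref{Lem:Descent}, it suffices to show that \(\Lambda\le\calA\). This is clear if every \(K_v\) is a singleton, or if \(\Lambda\) has only one vertex. Assume that neither holds.

The graph \(\calA\) has no triangles, so any \(K_v\) with two elements is a maximal clique. A neighbour \(w\) of such a vertex \(v\) would satisfy \(K_w\subseteq K_v\). Thus \(v\) is isolated, by Proposition~\ref{Prop:Minimal}, and \(\bbA(\Lambda)=\bbA(\Lambda\setminus\{v\})*\langle v\rangle\). For any other vertex \(u\), the endomorphism that sends \(v\) to \(vuv^{-1}\) and fixes the remaining vertices is injective, by the normal form in a free product. Minimality of \(\phi\) therefore forces \(|K_u|=2\). Hence \(\Lambda\) has no edges, and it remains to find infinitely many pairwise non-adjacent axes.

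By Proposition~\ref{Prop:Minimal}\eqref{M:adjacent}, there are distinct non-adjacent axes \(a\) and \(b\). We may assume that \(U_a\) equals or sees \(U_b\). Let \(g\) be loxodromic on \(U_a\) with limit set \(L_a\), and consider the axes \(g^nb=(g^nU_b,g^nL_b)\). If \(U_a=U_b\), they all lie in \(U_a\), and they are distinct because no nonzero power of \(g\) preserves \(L_b\). If \(U_a\) sees \(U_b\), then Lemma~\ref{Lem:Escape} shows that, for a large fixed \(j\), the axes \(g^{jn}b\) are distinct and pairwise non-adjacent.
\end{proof}

\end{document}
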